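\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Six-fold sumsets of subgroups]{Six-fold sumsets of subgroups in $\mathbb Z_p^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for large primes $p$, every nonzero residue modulo $p$ is a sum of six elements of any multiplicative subgroup $A$ with $|A|\geq p^{\frac{169}{372}+\epsilon}$. In particular $|A|\geq p^{\frac5{11}}$ suffices. Hart obtained the exponent $\frac{11}{23}$, and later moment estimates yield $\frac7{15}$.
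\end{abstract}

\maketitle

\section{Introduction}
Given a prime $p$ and a multiplicative subgroup $A$ of $\Z_p^*$, write $kA$ for the set of sums of $k$ elements of $A$. How large must $A$ be to guarantee that $kA\supseteq\Z_p^*$? For two summands, Gauss sums show that $|A|>p^{3/4}$ is enough, while the following is expected (see \cite{hart}).

\begin{conjecture}\label{conj}
For every $\epsilon>0$ and all large $p$, each subgroup of order greater than $p^{\frac12+\epsilon}$ satisfies $2A\supseteq\Z_p^*$.
\end{conjecture}

Subgroups of order near $p^{1/2}$ have so far been reached only by allowing more summands. Glibichuk \cite{glib} used eight. The work of Schoen and Shkredov \cite{ss1,ss2}, Shkredov and Vyugin \cite{sv}, and Shkredov \cite{s1} lowered this to six and moved the exponent below $\frac12$. Hart \cite{hart} then proved that $6A\supseteq\Z_p^*$ whenever $p$ is large and $|A|>p^{\frac{11}{23}+\epsilon}=p^{.478\ldots+\epsilon}$. The general result of Cochrane, Hart, Pinner and Spencer \cite{chps} has the same exponent for six summands.

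We know of no smaller exponent stated in the literature. However, the exponential sum bound of Shkredov \cite{s2} and the sixth moment bound of Murphy, Rudnev, Shkredov and Shteinikov \cite{mrss} together give $\frac7{15}=.466\ldots$, as we recall in Section \ref{statements}. We regard this as the best previous result.

Here we obtain the exponent $\frac{169}{372}=.4543\ldots$, which is less than $\frac5{11}$. Earlier combinatorial arguments apply the Katz--Koester inclusion \cite{kk} to $2A$ with a single shift. We apply it to $3A$ with up to three shifts, one for each summand. This produces sums of subsets of $A$ that are not unions of cosets. To estimate them we use the Szemer\'edi--Trotter theorem over prime fields, from a recent preprint of Lewko \cite{lewko}.

\section{Statement of Main Results}\label{statements}
Throughout, $A$ is a multiplicative subgroup of $\Z_p^*$ of order $t$. Except in Theorem \ref{main}, we assume that
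$$2\leq t\leq p^{1/2}.$$
We write $X\ll Y$ if $X\leq CY$, and $X\lesssim Y$ if $X\leq C(\log p)^CY$, for an absolute constant $C$. A set $Q$ is \emph{invariant} if $QA=Q$. Sets are identified with their indicator functions, and $\widehat f(\xi)=\sum_xf(x)e_p(\xi x)$, where $e_p(x)=e^{2\pi ix/p}$. For $Y\subseteq\Z_p$ put $Y_w=Y\cap(Y+w)$. Then $|Y_{-w}|=|Y_w|$, and $A_{aw}=aA_w$ for $a\in A$. We will work with the quantities
$$E=\sum_w|A_w|^2,\qquad E_3=\sum_w|A_w|^3,\qquad R=\max_{w\neq0}|A_w|,\qquad \Delta=\frac1t\max_{\xi\neq0}|\widehat A(\xi)|.$$
Thus $E$ is the additive energy of $A$, and $\sum_\xi|\widehat A(\xi)|^4=pE$.

The next three estimates are due, in order, to Garc\'ia and Voloch, to Heath-Brown and Konyagin, and to Schoen and Shkredov.

\begin{theorem}[\cite{gv,hk,ss1}]\label{stepanov}
We have $R\ll t^{2/3}$, $E\ll t^{5/2}$ and $E_3\lesssim t^3$.
\end{theorem}

We also need the two results mentioned in the introduction.

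\begin{theorem}[\cite{mrss,s2}]\label{sixth}
We have
$$\sum_\xi|\widehat A(\xi)|^6\lesssim pt^4\qquad\text{and}\qquad \Delta^6\lesssim pt^{-3}.$$
\end{theorem}

For $\lambda\neq0$, the equation $x_1+\dots+x_6=\lambda x_7$ has at least $p^{-1}\bigl(t^7-\Delta t\sum_\xi|\widehat A(\xi)|^6\bigr)$ solutions in $A$. By Theorem \ref{sixth} this is positive when $t>p^{\frac7{15}+\epsilon}$ and $p$ is large.

To go further we sort the shifts $w$ by the size of $A_w$. A \emph{level} is a nonempty invariant set $W\subseteq\Z_p^*$ together with a number $\sigma\geq1$ such that $\sigma\leq|A_w|<2\sigma$ for all $w\in W$. Its \emph{density} is $\eta=\sigma|W|t^{-2}$. Every level satisfies
\begin{equation}\label{trivial}
\eta\leq1,\qquad \sigma\leq R,\qquad \sigma^2|W|=\sigma\eta t^2\leq E.
\end{equation}
The set $(A-A)\setminus\{0\}$ is a disjoint union of $O(\log p)$ levels. Since $\sum_{w\neq0}|A_w|^2\geq t^2-t$, one of them has $\sigma^2|W|\gtrsim E$, and we call it an \emph{energy level}.

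Fix a coset $V$ of $A$ on which $|A_v|=R$. Given a level $W$, choose $v\in V$ and $w,w'\in W$ independently and uniformly, and define
$$N_1=\EE\,|A_w+A+A|,\qquad N_2=\EE\,|A_v+A_w+A|,\qquad N_3=\EE\,|A_v+A_w+A_{w'}|.$$
If $3A$ is small, then so are these averages.

\begin{lemma}\label{upper}
Suppose that $|3A|\leq\Delta p$. Then for every level,
$$N_1\ll\Delta^2p,\qquad N_2\ll\frac{\Delta^4p}{\eta},\qquad N_3\ll\frac{\Delta^6p}{\eta^2},\qquad N_3\lesssim\Delta^6p+\Delta^2p\Bigl(\frac p{t^2|W|}\Bigr)^{1/3}.$$
\end{lemma}

The bounds in the other direction need no hypothesis on $3A$.

\begin{lemma}\label{lower}
Given a level, put
$$\Theta=\frac{R^2}{\sigma^2|W|}\Bigl(\frac1{t^{1/3}}+\frac1\sigma\Bigr)+\frac1p.$$
Then
\begin{align}
N_1^{-1}&\lesssim\frac E{\sigma t^4}+\Bigl(\frac\Theta{t^4}\Bigr)^{1/3},\label{low1}\\
N_2^{-1}&\lesssim\frac t{R\sigma^2|W|}+\frac R{\sigma t^2}+\Bigl(\frac\Theta{t^3R}\Bigr)^{1/3},\label{low2}\\
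N_3&\gtrsim\min\bigl\{R\sigma^2,\ t(R\sigma^2)^{1/3}\bigr\}.\label{low3}
\end{align}
\end{lemma}

The bound \eqref{low1} is strong when $R$ is small, and \eqref{low3} is strong when $R$ is large. Comparing the two lemmas on two suitable levels leads to the following estimate.

\begin{theorem}\label{triple}
Let $\epsilon>0$. If $p$ is large in terms of $\epsilon$ and $p^{\frac{169}{372}+\epsilon}\leq t\leq p^{\frac12}$, then $|3A|>\Delta p$.
\end{theorem}

Our main result follows quickly from this.

\begin{theorem}\label{main}
Let $\epsilon>0$ and let $p$ be a prime that is large in terms of $\epsilon$. Every multiplicative subgroup $A$ of $\Z_p^*$ with $|A|\geq p^{\frac{169}{372}+\epsilon}$ satisfies
$$6A\supseteq\Z_p^*.$$
In particular, this holds for all large $p$ when $|A|\geq p^{\frac5{11}}$.
\end{theorem}

\begin{proof}
The range $t>p^{1/2}$ is covered by the theorem of Hart quoted in the introduction, so let $t\leq p^{1/2}$. Put $X=3A$ and fix $\lambda\neq0$. By Parseval's identity, the number of solutions of $x_1+x_2=\lambda a$ with $x_1,x_2\in X$ and $a\in A$ is
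$$\frac1p\sum_\xi\widehat X(\xi)^2\widehat A(-\lambda\xi)\geq\frac{t|X|^2}p-\Delta t|X|.$$
This is positive by Theorem \ref{triple}. Since $X$ is invariant, $\lambda=a^{-1}x_1+a^{-1}x_2\in6A$.
\end{proof}

\begin{remark}
We do not expect the exponent to be optimal, since counting forces only $|A|\gg p^{1/6}$. A natural target for the present method is $\frac49$. Indeed $R\,|2A|\gg t^2$, so one may hope that $|A_w+2A|\gtrsim t^2$ for some $w\neq0$. Together with Theorem \ref{sixth} and the first bound of Lemma \ref{upper}, this would give the exponent $\frac49$. We have not been able to prove it, and we make no progress on Conjecture \ref{conj}.
\end{remark}

\section{Some Preliminary Lemmas}
For a function $f$ of the frequency $\xi$, write $\av f=p^{-1}\sum_\xi f(\xi)$ and $\|f\|_q=\av{|f|^q}^{1/q}$. Our incidence estimates all come from Lewko's theorem. A similar bound was found independently by Miao and Xie \cite{mx}.

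\begin{theorem}[{\cite[Theorem 1]{lewko}}]\label{ST}
The number of incidences between $m$ points and $n$ distinct lines in $\Z_p^2$ is at most $3(mn)^{2/3}+m+n+mn/p$.
\end{theorem}

The first consequence is a form of \cite[Corollary 5.1]{sv} without size restrictions.

\begin{lemma}\label{schur}
Let $Q_1,Q_2,Q_3\subseteq\Z_p^*$ be invariant. The number of solutions of $x_1+x_2=x_3$ with $x_i\in Q_i$ is
$$\ll t^{-1/3}(|Q_1||Q_2||Q_3|)^{2/3}+\frac{|Q_1||Q_3|}t+|Q_2|+\frac{|Q_1||Q_2||Q_3|}p.$$
\end{lemma}

\begin{proof}
For each $a\in A$ the equation $ax_1+x_2=x_3$ has the same number of solutions. Apply Theorem \ref{ST} to the points $Q_1\times Q_3$ and the $t|Q_2|$ lines $y=ax+x_2$, and divide by $t$.
\end{proof}

The second extends the sixth moment bound of Theorem \ref{sixth}, which is the case $B=A$, to the dilates of an arbitrary set. The use of the trace of a cube comes from Shkredov \cite{s2}, and the link with collinear triples from \cite{mrss}.

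\begin{lemma}\label{dilates}
Let $B\subseteq\Z_p$ with $1\leq|B|\leq t$, and put
$$f_B(\xi)=\frac1{t|B|^2}\sum_{a\in A}|\widehat B(a\xi)|^2-\frac1{|B|}.$$
Then $\|f_B\|_3^3\lesssim(t|B|)^{-1}$.
\end{lemma}

\begin{proof}
Let $m=t|B|$. Let $K_\xi$ be the Hermitian matrix indexed by $B$ that has zero diagonal and entries $\widehat A(\xi(b-b'))$ for $b\neq b'$. Its entries sum to $t|B|^2f_B(\xi)$, so it has an eigenvalue of modulus at least $m|f_B(\xi)|$. Also $K_\xi+tI$ is the Gram matrix of the vectors $(e_p(\xi ab))_{a\in A}$. Hence each eigenvalue $\mu$ of $K_\xi$ is at least $-t$, and so satisfies $|\mu|^3\leq\mu^3+2t\mu^2$. It follows that
\begin{equation}\label{trace}
m^3\|f_B\|_3^3\leq\av{\tr K_\xi^3}+2t\av{\tr K_\xi^2}.
\end{equation}
By Parseval's identity, $t\av{\tr K_\xi^2}\leq m^2$. By orthogonality, $\av{\tr K_\xi^3}$ counts the solutions of
$$a_1(b_2-b_3)+a_2(b_3-b_1)+a_3(b_1-b_2)=0$$
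with $a_i\in A$ and distinct $b_i\in B$. These are the ordered triples of distinct points $(b_i,a_i)$ of $B\times A$ that lie on a non-vertical line.

Since $m\leq p$, Theorem \ref{ST} shows that for $k\geq4$ there are $O(m^2k^{-3}+mk^{-1})$ lines containing at least $k$ points of $B\times A$. For $2\leq k<4$ this is trivial. A non-vertical line contains at most $|B|$ of the points, so a dyadic summation over $k$ gives
$$\av{\tr K_\xi^3}\ll m^2\log p+m|B|^2\lesssim m^2.$$
The lemma now follows from \eqref{trace}.
\end{proof}

The last lemma of this section is an instance of Shkredov's eigenvalue method \cite{s1,mrss}. The exponent $\frac{22}9$ is not new: it is quoted from \cite{s1} in \cite{hart}, and is proved in \cite{oss} for real sets with small product set. We give the argument because we need the inequality for individual levels.

\begin{lemma}\label{eigen}
Every level with $\sigma\geq t^{1/3}$ satisfies $\sigma\eta^2E^{3/2}\lesssim t^4$. Moreover $E\lesssim t^{22/9}$.
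\end{lemma}

\begin{proof}
The matrix $(|A_{b-c}|)_{b,c\in A}$ is the Gram matrix of the sets $A+b$, and by invariance each of its rows sums to $E/t$. Therefore
$$\sum_{b,c\in A}f(b)f(c)|A_{b-c}|\geq\frac E{t^2}\Bigl(\sum_{b\in A}f(b)\Bigr)^2$$
for every real $f$. For $a\in A$ take $f(b)=W(a-b)$, whose sum is $t^{-1}\sum_{w\in W}|A_w|\geq\eta t$. Sum over $a$, and apply the Cauchy--Schwarz inequality together with the identity $\sum_{x,y}|A_x\cap A_y|^2=E_3$. This gives
\begin{equation}\label{cherry}
\eta^2tE\leq\sum_{x,y\in W}|A_x\cap A_y||A_{x-y}|\leq E_3^{1/2}\Bigl(\sum_{x,y\in W}|A_{x-y}|^2\Bigr)^{1/2}.
\end{equation}
The terms with $x=y$ contribute $t^2|W|$ to the last sum. Split the other terms according to the level $(U,\tau)$ containing $x-y$, and apply Lemma \ref{schur} with $Q_1=U$ and $Q_2=Q_3=W$. Theorem \ref{stepanov} gives $\tau^3|U|\lesssim t^3$ and $\tau^2|U|\ll t^{5/2}$, so
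$$\sum_{x,y\in W}|A_{x-y}|^2\lesssim t^{5/3}|W|^{4/3}+t^2|W|+\frac{t^{5/2}|W|^2}p\ll t^{5/3}|W|^{4/3}.$$
The last step uses $t\leq|W|\leq t^2/\sigma\leq t^{5/3}$ and $p\geq t^2$. Now \eqref{cherry} yields $\eta^3E^{3/2}\lesssim t^2|W|=t^4\eta/\sigma$, which is the first claim.

For the second, take an energy level. If $\sigma<t^{1/3}$, then $E\lesssim\sigma t^2\leq t^{7/3}$. Otherwise we use $\sigma\eta\gtrsim Et^{-2}$ and $\sigma E\lesssim\sigma^3|W|\lesssim t^3$. These give $\sigma\eta^2\gtrsim E^3t^{-7}$, and so $E^{9/2}\lesssim t^{11}$ by the first claim.
\end{proof}

\section{Upper Bounds: Proof of Lemma \ref{upper}}
The argument iterates a step that Schoen and Shkredov \cite{ss1} applied to two-fold sumsets. Put $X=3A$. Repeated use of the Katz--Koester inclusion $C_w+D\subseteq(C+D)_w$ gives
\begin{equation}\label{KK}
A_w+A+A\subseteq X_w,\qquad A_v+A_w+A\subseteq(X_v)_w,\qquad A_v+A_w+A_{w'}\subseteq((X_v)_w)_{w'}.
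\end{equation}
For any $Y\subseteq\Z_p$ and any probability measure $\pi$ on $\Z_p$, we have
\begin{equation}\label{mixing}
\sum_w\pi(w)|Y_w|=\av{|\widehat Y|^2\,\widehat\pi}\leq|Y|\Bigl(\frac{|Y|}p+\max_{\xi\neq0}|\widehat\pi(\xi)|\Bigr).
\end{equation}
We use three choices of $\pi$.

First let $\pi$ be uniform on a coset of $A$. Since $|X_w|$ is constant on cosets and $|X|\leq\Delta p$, we get
\begin{equation}\label{first}
|X_w|\leq2\Delta^2p\qquad\text{for every }w\neq0.
\end{equation}
This proves the bound for $N_1$.

Now let $Y$ be any set with $|Y|\leq2\Delta^2p$. The measure $\pi(w)=|A_w|t^{-2}$ has $\widehat\pi=|\widehat A|^2t^{-2}$, and it is at least $\eta/|W|$ at each point of $W$. Hence
\begin{equation}\label{second}
\EE_{w\in W}|Y_w|\leq3\Delta^2\eta^{-1}|Y|.
\end{equation}

Finally let $\pi$ be uniform on $W$. For $\xi\neq0$, invariance, H\"older's inequality and Theorem \ref{sixth} give
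$$|\widehat\pi(\xi)|=\frac1t\bigl|\EE_{w\in W}\widehat A(w\xi)\bigr|\leq\frac1t\Bigl(\frac1{|W|}\sum_\zeta|\widehat A(\zeta)|^6\Bigr)^{1/6}\lesssim\Bigl(\frac p{t^2|W|}\Bigr)^{1/6}.$$
So for the same sets $Y$,
\begin{equation}\label{third}
\EE_{w\in W}|Y_w|\lesssim\biggl(\Delta^2+\Bigl(\frac p{t^2|W|}\Bigr)^{1/6}\biggr)|Y|.
\end{equation}

By \eqref{first}, we may take $Y$ to be $X_v$ or its subset $(X_v)_w$. In view of \eqref{KK}, one application of \eqref{second} gives the bound for $N_2$. Two applications of \eqref{second}, or two of \eqref{third}, give the bounds for $N_3$. \qed

\section{Lower Bounds: Proof of Lemma \ref{lower}}
Define
$$H=\frac{|\widehat A|^2}{t^2},\qquad G_W=\EE_{w\in W}\frac{|\widehat{A_w}|^2}{|A_w|^2},\qquad c_W=\av{G_W}=\EE_{w\in W}\frac1{|A_w|}\leq\frac1\sigma,\qquad g_W=G_W-c_W.$$
The coset $V$ is a level with $R$ in place of $\sigma$, and we define $G_V$, $c_V$ and $g_V$ in the same way.

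For nonempty sets $B_1,B_2,B_3$, the convolution of their uniform measures has mass one and is supported on $B_1+B_2+B_3$. By the Cauchy--Schwarz inequality and Parseval's identity,
$$|B_1+B_2+B_3|^{-1}\leq\Bigl\langle\prod_{i=1}^3\frac{|\widehat{B_i}|^2}{|B_i|^2}\Bigr\rangle.$$
Taking expectations, and using Jensen's inequality and the independence of $v,w,w'$, we obtain
\begin{equation}\label{CS}
N_1^{-1}\leq\av{G_WH^2},\qquad N_2^{-1}\leq\av{G_VG_WH},\qquad N_3^{-1}\leq\av{G_VG_W^2}.
\end{equation}

\subsection*{Norm estimates}
Theorem \ref{sixth} gives $\|H\|_3^3\lesssim t^{-2}$. Since $W$ is invariant and $A_{aw}=aA_w$, we have $g_W=\EE_{w\in W}f_{A_w}$ in the notation of Lemma \ref{dilates}. Also $\|g_W\|_1\leq2/\sigma$, because $G_W\geq0$. The inequalities of Minkowski and H\"older therefore give
\begin{equation}\label{gnorm}
\|g_W\|_3\lesssim(t\sigma)^{-1/3},\qquad \|g_W\|_{3/2}\leq\|g_W\|_1^{1/2}\|g_W\|_3^{1/2}\lesssim t^{-1/6}\sigma^{-2/3}.
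\end{equation}
The same bounds hold for $g_V$ with $R$ in place of $\sigma$.

We claim that we also have
\begin{equation}\label{theta}
\|g_W\|_3^3\lesssim\Theta.
\end{equation}
The function $G_W$ is the Fourier transform of the probability measure
$$\kappa_W(u)=\EE_{w\in W}\frac{|A_w\cap(A_w+u)|}{|A_w|^2}.$$
This measure is even, is constant on cosets of $A$, and has $\kappa_W(0)=c_W$. The identity $\sum_w|A_w\cap(A_w+u)|=|A_u|^2$ shows that
\begin{equation}\label{kappa}
\kappa_W(u)\leq\frac{|A_u|^2}{\sigma^2|W|}\qquad\text{for all }u\in\Z_p.
\end{equation}
Let $\kappa$ be the restriction of $\kappa_W$ to $\Z_p^*$. Then $g_W=\widehat\kappa$ and $\kappa\leq y:=R^2/(\sigma^2|W|)$. Since $g_W\geq-1/\sigma$,
$$\|g_W\|_3^3\leq\av{g_W^3}+\frac2\sigma\av{g_W^2}\leq\sum_{x_1+x_2=x_3}\kappa(x_1)\kappa(x_2)\kappa(x_3)+\frac{2y}\sigma.$$
The nonzero values of $\kappa$ are at least $p^{-2}$, so its support splits into $O(\log p)$ nonempty invariant sets $Q_i$ on which $y_i\leq\kappa<2y_i$. Here $y_i\leq y$ and $y_i|Q_i|\leq1$, and hence $y_i\leq1/t$. By Lemma \ref{schur}, a triple $Q_i,Q_j,Q_k$ contributes
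$$\ll t^{-1/3}(y_iy_jy_k)^{1/3}+\frac{y_j}t+y_iy_k+\frac1p\ll t^{-1/3}y+\frac1p$$
to the last sum. This proves \eqref{theta}.

\subsection*{One shift}
We have $\av{H^2}=Et^{-4}$ and
$$\av{G_WH^2}\leq c_W\av{H^2}+\|g_W\|_3\|H\|_3^2.$$
So \eqref{low1} follows from \eqref{CS} and \eqref{theta}.

\subsection*{Two shifts}
Since $G_VG_W=c_VG_W+c_WG_V+g_Vg_W-c_Vc_W$ and $H\geq0$,
$$\av{G_VG_WH}\leq\frac{\av{G_WH}}R+\frac{\av{G_VH}}\sigma+\|g_V\|_3\|g_W\|_3\|H\|_3.$$
The last term is $\lesssim(\Theta/(t^3R))^{1/3}$, by \eqref{gnorm} for $V$ and \eqref{theta} for $W$. For the other two terms we use Parseval's identity, \eqref{kappa} and Theorem \ref{stepanov}:
\begin{align*}
\av{G_WH}&=\frac1{t^2}\sum_u\kappa_W(u)|A_u|\leq\frac{E_3}{t^2\sigma^2|W|}\lesssim\frac t{\sigma^2|W|},\\
\av{G_VH}&=\frac1{t^2}\sum_u\kappa_V(u)|A_u|\leq\frac1{tR}+\frac R{t^2}.
\end{align*}
As $\sigma|W|\leq t^2$, we have $1/(\sigma tR)\leq t/(R\sigma^2|W|)$, and \eqref{low2} follows.

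\subsection*{Three shifts}
The functions $g_V$ and $g_W$ have mean zero, so
$$\av{G_VG_W^2}=c_Vc_W^2+c_V\av{g_W^2}+2c_W\av{g_Vg_W}+\av{g_Vg_W^2}.$$
Bound the three averages by $\|g_W\|_{3/2}\|g_W\|_3$, $\|g_V\|_{3/2}\|g_W\|_3$ and $\|g_V\|_3\|g_W\|_3^2$ respectively. With $M=R\sigma^2$, the estimates \eqref{gnorm} give
$$\av{G_VG_W^2}\lesssim\frac1M+\frac1{t^{1/2}R\sigma}+\frac1{t^{1/2}M^{2/3}}+\frac1{tM^{1/3}}.$$
The second term is at most the third because $\sigma\leq R$. The third is the geometric mean of the first and the fourth. This proves \eqref{low3}. \qed

\section{The Size of $3A$: Proof of Theorem \ref{triple}}
Suppose that the theorem fails for some $\epsilon>0$. Then there is a sequence of pairs $(p,A)$ in the stated range with $p\to\infty$ and $|3A|\leq\Delta p$. Each quantity below lies between two fixed powers of $t$. After passing to a subsequence, we may therefore write
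$$p=t^{\beta+o(1)},\qquad\Delta=t^{-\delta+o(1)},\qquad E=t^{2+\gamma+o(1)},\qquad R=t^{\rho+o(1)},$$
and we do the same for the parameters of the two levels chosen later. By assumption,
\begin{equation}\label{beta}
2\leq\beta<\tfrac{372}{169}=2.2011\ldots.
\end{equation}
Theorem \ref{sixth}, Theorem \ref{stepanov} and Lemma \ref{eigen} give
\begin{equation}\label{basic}
6\delta\geq3-\beta,\qquad\rho\leq\tfrac23,\qquad\gamma\leq\tfrac49.
\end{equation}
In particular $\delta>\frac18$, as $\beta<\frac94$. By the Cauchy--Schwarz inequality,
$$\frac{t^6}{\Delta p}\leq\frac{t^6}{|3A|}\leq\av{|\widehat A|^6}\leq\frac{t^6}p+\Delta^2t^2E.$$
Since $\Delta\to0$, this shows that
\begin{equation}\label{count}
3\delta\leq\beta-2+\gamma.
\end{equation}
In particular $\delta<\frac14$.

\subsection*{An energy level}
Take an energy level $W_*$, with $\sigma_*=t^{s_*+o(1)}$. Then
$$|W_*|=t^{2+\gamma-2s_*+o(1)},\qquad\eta_*=t^{\gamma-s_*+o(1)},$$
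and \eqref{trivial} gives $\gamma\leq s_*\leq\rho$. It follows that for every level,
$$\frac{R^2}{\sigma^2|W|\,t^{1/3}}\geq\frac{R^2}{E\,t^{1/3}}\geq t^{\gamma-\frac73+o(1)}.$$
By \eqref{count} and $\delta>\frac18$ we have $\gamma-\frac73>-\beta$. The term $1/p$ in $\Theta$ may therefore be ignored from now on.

First compare the bounds for $N_1$ on $W_*$. The first term in \eqref{low1} is at most $t^{-2+o(1)}$. In the second we use $\min\{\frac13,s_*\}\geq\gamma-\frac19$. Lemma \ref{upper} then gives
$$\min\bigl\{2,\ \tfrac13\bigl(\tfrac{53}9+2\gamma-2\rho\bigr)\bigr\}\leq\beta-2\delta.$$
Since $\beta-2\delta<2$, we conclude that
\begin{equation}\label{one}
2(\rho-\gamma)\geq\tfrac{53}9-3\beta+6\delta.
\end{equation}

Next compare the bounds for $N_3$ on $W_*$. If $\rho+2s_*\leq\frac32$, then \eqref{low3} gives $N_3\geq t^{\rho+2s_*+o(1)}$, and the first bound for $N_3$ in Lemma \ref{upper} yields
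\begin{equation}\label{threeA}
\rho+2\gamma\leq\beta-6\delta.
\end{equation}
Otherwise \eqref{low3} gives the exponent $1+\frac13(\rho+2s_*)>\frac32>\beta-6\delta$. The second bound for $N_3$ in Lemma \ref{upper} then forces
$$1+\tfrac13(\rho+2s_*)\leq\beta-2\delta+\tfrac13(\beta-4-\gamma+2s_*),$$
that is,
\begin{equation}\label{threeB}
\rho+\gamma\leq4\beta-7-6\delta.
\end{equation}
So at least one of \eqref{threeA} and \eqref{threeB} holds.

\subsection*{A level carrying the largest exponential sum}
The second level comes from the use of H\"older's inequality in Hart's exponential sum bound \cite{hart}. Choose $\xi\neq0$ with $|\widehat A(\xi)|=\Delta t$. Then
$$\Delta^2t^3=\sum_{a\in A}|\widehat A(a\xi)|^2=\sum_w|A_w|\widehat A(w\xi).$$
The term $w=0$ equals $t^2$, which is negligible as $\delta<\frac14$. Hence some level $(W,\sigma)$ satisfies
$$\Delta^2t^3\lesssim\sigma\sum_{w\in W}|\widehat A(w\xi)|\leq\sigma|W|^{3/4}(pE)^{1/4}.$$
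Write $\sigma=t^{s+o(1)}$ and $\eta=t^{-h+o(1)}$, so that $|W|=t^{2-s-h+o(1)}$. The last inequality becomes
\begin{equation}\label{hart}
s-3h\geq4-\beta-\gamma-8\delta.
\end{equation}
From \eqref{trivial} and Lemma \ref{eigen} we also have
\begin{equation}\label{level}
h\geq0,\qquad s-h\leq\gamma,\qquad\text{and}\qquad s-2h\leq1-\tfrac32\gamma\quad\text{if }s>\tfrac13.
\end{equation}
Now compare the bounds for $N_2$ on this level. According to which term of \eqref{low2} is largest, one of the following holds:
\begin{align}
1+\rho+s-2h&\leq\beta-4\delta,\label{twoA}\\
2-\rho+s-h&\leq\beta-4\delta,\label{twoB}\\
5-\rho+s-4h+\min\{\tfrac13,s\}&\leq3\beta-12\delta.\label{twoC}
\end{align}

\subsection*{The contradiction}
It remains to check that each alternative is incompatible with \eqref{beta}. We will twice use that, by \eqref{basic},
\begin{equation}\label{common}
6\beta\geq13+2\delta\qquad\text{implies}\qquad\beta\geq\tfrac{42}{19}=2.2105\ldots.
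\end{equation}

\smallskip\noindent\emph{Case 1: \eqref{twoA} holds.}
By \eqref{hart} and $h\geq0$ we get $\rho-\gamma\leq2\beta-5+4\delta$. With \eqref{one} this gives $7\beta+2\delta\geq\frac{143}9$. On the other hand, \eqref{basic} and \eqref{count} give $3\delta\leq\beta-\frac{14}9$. Hence $\beta\geq\frac{457}{207}=2.2077\ldots$.

\smallskip\noindent\emph{Case 2: \eqref{twoB} holds.}
By \eqref{hart} and $h\geq0$ we get
\begin{equation}\label{case2}
\rho+\gamma\geq6-2\beta-4\delta.
\end{equation}
If \eqref{threeB} holds, then $6\beta\geq13+2\delta$ and \eqref{common} applies. Suppose that \eqref{threeA} holds. Subtracting \eqref{case2} from it gives $\gamma\leq3\beta-6-2\delta$, so $5\delta\leq4\beta-8$ by \eqref{count}. Subtracting twice \eqref{case2} instead, and using $\rho\leq\frac23$, gives $5\beta+2\delta\geq\frac{34}3$. Together these yield $\beta\geq\frac{218}{99}=2.2020\ldots$.

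\smallskip\noindent\emph{Case 3: \eqref{twoC} holds and $s\leq\frac13$.}
Since $2s-4h\geq2(s-3h)$, inequality \eqref{hart} gives
$$\rho+2\gamma\geq13-5\beta-4\delta.$$
If \eqref{threeA} holds, then $6\beta\geq13+2\delta$ and \eqref{common} applies. If \eqref{threeB} holds, then by \eqref{basic},
$$\tfrac49\geq\gamma\geq20-9\beta+2\delta\geq21-\tfrac{28}3\beta.$$
Hence $\beta\geq\frac{185}{84}=2.2023\ldots$.

\smallskip\noindent\emph{Case 4: \eqref{twoC} holds and $s>\frac13$.}
Here $\rho\geq\frac{16}3+(s-4h)-3\beta+12\delta$. Write
$$s-4h=\tfrac32(s-3h)-\tfrac12(s-h)=2(s-3h)-(s-2h).$$
Applying \eqref{hart} and \eqref{level} to the two expressions gives
\begin{equation}\label{case4}
\rho+2\gamma\geq\tfrac{34}3-\tfrac92\beta\qquad\text{and}\qquad\rho+\tfrac12\gamma\geq\tfrac{37}3-5\beta-4\delta.
\end{equation}
If \eqref{threeA} holds, then $\rho+2\gamma\leq2\beta-3$ by \eqref{basic}, and so $\beta\geq\frac{86}{39}=2.2051\ldots$. Suppose that \eqref{threeB} holds. Adding the inequalities \eqref{case4} with weights $\frac13$ and $\frac23$, we find
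$$12-\tfrac{29}6\beta-\tfrac83\delta\leq\rho+\gamma\leq4\beta-7-6\delta.$$
Thus $\frac{53}6\beta\geq19+\frac{10}3\delta\geq19+\frac59(3-\beta)$, which gives $\beta\geq\frac{372}{169}$.

\smallskip
Every case contradicts \eqref{beta}, and the theorem is proved. \qed

\end{document}
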